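\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Cotangent realizations of algebroids and their optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
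Balseiro, de Le\'on, Marrero and Mart\'{\i}n de Diego wrote the Hamilton equations of an arbitrary algebroid in symplectic form by means of an auxiliary algebroid, which in general is not Lie. We show that the canonical symplectic form of a cotangent bundle suffices. Every algebroid of rank $k$ is the reduction of a generalized nonholonomic system on a principal bundle, and the auxiliary algebroid is the quotient of a symplectic subbundle. Skew-symmetric algebroids come from ordinary nonholonomic systems, which answers a question of Grabowski, de Le\'on, Marrero and Mart\'{\i}n de Diego. The symmetry group has dimension $k^2+k-1$ in general (for $k\ge2$) and $k(k+1)/2$ in the skew-symmetric case. We prove that both numbers are optimal.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a free mechanical system with configuration manifold $N$ is governed by the equation
\begin{equation}\label{free}
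i_X\omega_N=dH,
\end{equation}
where $\omega_N=-d\lambda_N$ is the canonical symplectic form of $T^*N$. Linear constraints change (\ref{free}) only slightly. One looks for $X$ in a subbundle $\C^l$, tangent to a constraint submanifold $\M\subset T^*N$, and imposes the equation along a subbundle $\C^r$:
\begin{equation}\label{constrained}
X\in\C^l,\qquad (i_X\omega_N-dH)|_{\C^r}=0.
\end{equation}
Ordinary nonholonomic systems have $\C^l=\C^r$ \cite{BS}. Servomechanisms and other generalized nonholonomic systems have $\C^l\ne\C^r$ \cite{Marle}.

A more abstract setting is that of algebroids \cite{GU}. An algebroid on a vector bundle $E\to Q$ amounts to a linear $2$-contravariant tensor on $E^*$, which need be neither skew-symmetric nor Poisson. The main result of Balseiro, de Le\'on, Marrero and Mart\'{\i}n de Diego \cite[Theorems 4.2, 4.3 and 5.1]{BLMM} is that the resulting dynamics still obeys an equation of the form (\ref{free}). The role of $TT^*N$ is played by a vector bundle $\TT^E_lE^*\to E^*$ with a closed exact symplectic section. This extended the earlier constructions for Lie algebroids \cite{LMM} and for skew-symmetric ones (see the account in \cite{BLMM}). However, $\TT^E_lE^*$ is not a Lie algebroid in general and its differential need not square to zero, so the construction does not connect the dynamics with any symplectic manifold.

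Such a connection exists when $E$ is obtained from a system (\ref{constrained}) by symmetry reduction. Grabowski, de Le\'on, Marrero and Mart\'{\i}n de Diego \cite[Section 4]{GLMM} asked which skew-symmetric algebroids are nonholonomic restrictions of Lie algebroids, and proved that those with zero anchor are. They also proposed a family of counterexamples with nonzero anchor. That argument uses a hypothesis which is not in their definition, as we explain in Section \ref{torsion}. We know of no later answer.

Our objective is to prove that every algebroid comes from (\ref{constrained}), and to find the least dimension in which this always happens. Put
\[
d(1)=2,\qquad d(k)=k^2+k-1\quad(k\ge2),\qquad d_0(k)=\tfrac12k(k+1).
\]
We prove three theorems about algebroids $E\to Q$ of rank $k$.
\begin{itemize}
\item There is a principal bundle $N\to Q$, with group $G$ of dimension $d(k)$, such that the Hamilton equations of \emph{every} function on $E^*$ are the reduction of (\ref{constrained}). If $E$ is skew-symmetric, we can take $\C^l=\C^r$ and $\dim G=d_0(k)$ (Theorem \ref{real}).
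\item The exact symplectic algebroid $\TT^E_lE^*$ is $\C^l/G$, and its symplectic section is the restriction of $\omega_N$. The existence of a closed exact symplectic realization, which is the result of \cite{BLMM}, follows (Theorem \ref{sympl}).
\item For every $k$, neither $d(k)$ nor $d_0(k)$ can be lowered. For $k\ge3$ this remains true if $TN/G$ is replaced by an arbitrary Lie algebroid (Theorem \ref{sharp}).
\end{itemize}
Constraints cannot be dispensed with, since the quotient of $T^*N$ by $G$ is a Poisson manifold.

The construction starts from the splitting of a bracket into two connections in \cite[Proposition 4.1]{BLMM}. We combine it with Cartan's affine frame bundle and development \cite[Chapter III]{KN}; see \cite{KRP} for the development of nonholonomic geodesics. Over a point, it is the device of projecting the bracket of a semidirect product onto a graph, used by Kinyon and Weinstein \cite{KW}. The lower bound is the harder part. It relies on a theorem of Dwyer and Zabrodsky \cite{DZ} on classifying spaces.

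Section \ref{s2} fixes the notation and defines realizations. Section \ref{s3} constructs them, and Section \ref{s4} proves optimality. Two examples are discussed in Section \ref{s5}. The topological tools are collected in the Appendix.

\section{Algebroids and constrained Hamiltonian mechanics}\label{s2}

An \emph{algebroid} on a vector bundle $E\to Q$ consists of an $\R$-bilinear bracket $B$ on $\Gamma(E)$ and two anchors $\rho^l,\rho^r:E\to TQ$ with
\[
B(f\sigma,f'\sigma')=f\rho^l(\sigma)(f')\,\sigma'-f'\rho^r(\sigma')(f)\,\sigma+ff'B(\sigma,\sigma').
\]
If $B$ is skew-symmetric then $\rho^l=\rho^r$. Take a local basis $\{\sigma_a\}$ with $B(\sigma_a,\sigma_b)=B_{ab}^c\sigma_c$, and the induced coordinates $(q^i,p_a)$ on $E^*$. The Hamiltonian vector field of $H\in C^\infty(E^*)$ is
\begin{equation}\label{ham}
\HH_H=(\rho^l)^i_a\frac{\partial H}{\partial p_a}\frac{\partial}{\partial q^i}
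-\Big((\rho^r)^i_b\frac{\partial H}{\partial q^i}-B_{ab}^cp_c\frac{\partial H}{\partial p_a}\Big)\frac{\partial}{\partial p_b}.
\end{equation}
These vector fields determine the algebroid.

\subsection{Exact symplectic algebroids}
We recall the notions of \cite{BLMM}. Let $(\bar E,\bar B,\bar\rho^l,\bar\rho^r)$ be an algebroid. For a function $H$ on its base and $\lambda\in\Gamma(\bar E^*)$, set $d^rH(Z)=\bar\rho^r(Z)H$ and
\[
d^{lr}\lambda(Z,Z')=\bar\rho^l(Z)\lambda(Z')-\bar\rho^r(Z')\lambda(Z)-\lambda(\bar B(Z,Z')).
\]
The section $\Omega=-d^{lr}\lambda$ is \emph{exact symplectic} if it is skew-symmetric and nondegenerate. It is \emph{closed} if $d^A\Omega=0$, where $d^A$ is given by Cartan's formula for the skew-symmetric part of $\bar B$ and the anchor $\frac12(\bar\rho^l+\bar\rho^r)$. The \emph{left-right Hamiltonian vector field} of $H$ is $\bar\rho^l(Z)$, where $i_Z\Omega=d^rH$.

The bundle $\TT^E_lE^*\to E^*$ has as fibre at $\kappa\in E_q^*$ the pairs $(e,v)\in E_q\times T_\kappa E^*$ such that $v$ projects on $\rho^l(e)$. Its \emph{Liouville section} is $(e,v)\mapsto\kappa(e)$.

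\subsection{Realizations}
Let $(A,[\cdot,\cdot],\rho_A)$ be a Lie algebroid over $Q$. Let $i^l,i^r:E\to A$ and $P:A\to E$ be bundle maps with $Pi^l=Pi^r=\id$. Then
\begin{equation}\label{induced}
B(\sigma,\sigma')=P[i^l\sigma,i^r\sigma'],\qquad \rho^l=\rho_Ai^l,\qquad\rho^r=\rho_Ai^r
\end{equation}
is an algebroid on $E$. This is the algebroid of a generalized nonholonomic system \cite[Section 2.3.1]{BLMM}. For $i^l=i^r$ it is the nonholonomic restriction of \cite{GLMM}.

\begin{definition}
A \emph{realization} of a given algebroid $E$ in $A$ is a triple $(i^l,i^r,P)$ as above for which (\ref{induced}) holds. It is \emph{ordinary} if $i^l=i^r$. It is a \emph{cotangent realization} with group $G$ if $A=TN/G$ for a principal $G$-bundle $N\to Q$.
\end{definition}

In the last case $i^l(E)$, $i^r(E)$ and $\ker P$ are invariant distributions $\D^l$, $\D^r$ and $\mathcal W$ on $N$. Let $\M\subset T^*N$ be the annihilator of $\mathcal W$. Then $\M/G=E^*$, and we write $\varpi:\M\to E^*$ for the quotient map. Let $\C^l,\C^r\subset T\M$ consist of the vectors which project into $\D^l$ and $\D^r$, respectively.

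\begin{prop}\label{dyn}
In a cotangent realization, equation (\ref{constrained}) for the function $H\circ\varpi$ has a unique solution $X$, for every $H\in C^\infty(E^*)$. It is $G$-invariant and projects on $\HH_H$.
\end{prop}

\begin{proof}
Let $\{\sigma^a\}$ be the dual basis and $\theta^a=P^*\sigma^a$, an invariant $1$-form on $N$. The points of $\M$ are the covectors $p_a\theta^a$, so
\[
\omega_N|_\M=\theta^a\wedge dp_a-p_a\,d\theta^a .
\]
Since $\theta^c(i^l\sigma_a)=\theta^c(i^r\sigma_a)=\delta^c_a$, we have $d\theta^c(i^l\sigma_a,i^r\sigma_b)=-B^c_{ab}$. For $X=v^a\,i^l\sigma_a+w_a\,\partial/\partial p_a$ this gives
\[
\omega_N(X,\partial/\partial p_a)=v^a,\qquad \omega_N(X,i^r\sigma_b)=-w_b+B^c_{ab}p_cv^a .
\]
Hence (\ref{constrained}) determines $v^a$ and $w_b$, with the values required by (\ref{ham}). Invariance follows from uniqueness.
\end{proof}

So a system (\ref{constrained}) of this kind reproduces all the vector fields $\HH_H$ exactly when it is a realization.

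\begin{remark}{\rm
Suppose that $H=\frac12|p|^2+U(q)$ for a bundle metric on $E$. Choose an invariant metric on $N$ for which $i^l$ is isometric and $\mathcal W\perp\D^l$. The Legendre transformation maps $\D^l$ onto $\M$, and (\ref{constrained}) is the Hamiltonian form of the Lagrange--d'Alembert equations
\[
\dot\gamma\in\D^l,\qquad \nabla_{\dot\gamma}\dot\gamma+\operatorname{grad}U\perp\D^r .
\]
Thus mechanical Hamiltonians are realized by mechanical systems on $N$.}
\end{remark}

\section{A cotangent formulation of the Hamiltonian dynamics}\label{s3}

Let $E$ have rank $k$ and fix a bundle metric on it. Let $L$ be one of the groups $O(k)$, $SL^\pm(k)=\{g:|\det g|=1\}$ and $GL(k)$. Accordingly, let $F\to Q$ be the principal $L$-bundle of orthonormal frames, of frames of unit volume, or of all frames $u:\R^k\to E_q$.

For $\rho:E\to TQ$, a \emph{$\rho$-connection} is an operator $\nabla_\sigma\sigma'$, tensorial in $\sigma$, with $\nabla_\sigma(f\sigma')=\rho(\sigma)(f)\sigma'+f\nabla_\sigma\sigma'$. It \emph{preserves $F$} if its matrices in local sections of $F$ lie in the Lie algebra of $L$. We first refine \cite[Proposition 4.1]{BLMM}.

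\begin{prop}\label{conn}
Take $L=SL^\pm(k)$ if $k\ge2$ and $L=GL(1)$ if $k=1$. There are a $\rho^l$-connection $\nabla^l$ and a $\rho^r$-connection $\nabla^r$, both preserving $F$, such that
\begin{equation}\label{split}
B(\sigma,\sigma')=\nabla^l_\sigma\sigma'-\nabla^r_{\sigma'}\sigma .
\end{equation}
If $B$ is skew-symmetric, we can take $L=O(k)$ and $\nabla^l=\nabla^r$.
\end{prop}

\begin{proof}
Let $\nabla$ be a metric linear connection on $E$. The expression
\[
T(\sigma,\sigma')=B(\sigma,\sigma')-\nabla_{\rho^l\sigma}\sigma'+\nabla_{\rho^r\sigma'}\sigma
\]
is a tensor. The connections $\nabla^l=\nabla_{\rho^l}+S^l$ and $\nabla^r=\nabla_{\rho^r}+S^r$ satisfy (\ref{split}) when $T(a,b)=S^l_ab-S^r_ba$.

For $k=1$ take $S^l=T$ and $S^r=0$. For $k\ge2$ put $\eta(a)=\operatorname{tr}T(a,\cdot)/(k^2-1)$ and
\[
S^r_ba=\eta(b)a-k\eta(a)b,\qquad S^l_ab=T(a,b)+S^r_ba .
\]
Both $S^l_a$ and $S^r_b$ are traceless. If $B$ is skew-symmetric, so is $T$, and we define $S^l=S^r=S$ by Koszul's formula
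\[
2\langle S_ab,c\rangle=\langle T(a,b),c\rangle-\langle T(b,c),a\rangle+\langle T(c,a),b\rangle .
\]
Each $S_a$ is then skew-adjoint, and $S_ab-S_ba=T(a,b)$.
\end{proof}

We can now state the two existence theorems.

\begin{theo}\label{real}
Every algebroid of rank $k$ has a cotangent realization with group $G=L\ltimes\R^k$ of dimension $d(k)$. Every skew-symmetric algebroid of rank $k$ has an ordinary cotangent realization with group $G=O(k)\ltimes\R^k$, of dimension $d_0(k)$.
\end{theo}

\begin{theo}\label{sympl}
These realizations can be chosen so that the following holds.
\begin{enumerate}
\item There are global functions $x^a,y_a$ on $\M$ with $\omega_N|_\M=dx^a\wedge dy_a$. The subbundle $\C^l$ is symplectic, and $\C^l/G\cong\TT^E_lE^*$.
\item The Lie bracket of vector fields induces an algebroid structure on $\TT^E_lE^*$. The form $\lambda_N$ descends to the Liouville section $\lambda$, and $\omega_N$ descends to $\Omega=-d^{lr}\lambda$, which is exact symplectic and closed.
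\item The left-right Hamiltonian vector field of every $H\in C^\infty(E^*)$ is $\HH_H$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem \ref{real}]
Choose $L$, $\nabla^l$ and $\nabla^r$ as in Proposition \ref{conn}. Let $N=F\times\R^k$ be the bundle of affine frames. The group $G=L\ltimes\R^k$ acts by
\[
(u,x)\cdot(g,b)=(ug,\,g^{-1}(x-b)),
\]
which makes $N\to Q$ a principal $G$-bundle. The $E$-valued form $u\circ dx$ is invariant, so it defines a map $P:TN/G\to E$.

To a section $\sigma$ of $E$ we attach the function $\tilde\sigma(u)=u^{-1}\sigma$ on $F$. The connection $\nabla^l$ gives an $L$-invariant horizontal lift $\sigma^l\in\mathfrak X(F)$. It is tensorial in $\sigma$, projects on $\rho^l(\sigma)$, and satisfies
\[
\sigma^l(\tilde\sigma')=u^{-1}\nabla^l_\sigma\sigma' .
\]
Explicitly, in a local trivialization $F=Q\times L$ with connection matrix $\Theta$, we have $\sigma^l=(\rho^l(\sigma),-\Theta(\sigma)g)$. Define $\sigma^r$ in the same way from $\nabla^r$, and put
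\[
i^l\sigma=\sigma^l+\tilde\sigma^a\frac{\partial}{\partial x^a},\qquad
i^r\sigma=\sigma^r+\tilde\sigma^a\frac{\partial}{\partial x^a}.
\]
These vector fields are $G$-invariant and project on $\rho^l(\sigma)$ and $\rho^r(\sigma)$. Moreover $Pi^l=Pi^r=\id$. Finally, by (\ref{split}),
\[
dx\big([i^l\sigma,i^r\sigma']\big)=\sigma^l(\tilde\sigma')-\sigma'^{\,r}(\tilde\sigma)=u^{-1}B(\sigma,\sigma').
\]
This is (\ref{induced}). If $\nabla^l=\nabla^r$ then $i^l=i^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sympl}]
(1) In the realization just constructed, $\mathcal W=\ker dx$. Hence $\M=\{y_adx^a\}\cong N\times\R^k$, with
\[
\lambda_N|_\M=y_adx^a,\qquad\omega_N|_\M=dx^a\wedge dy_a,\qquad\varpi(u,x,y)=y\circ u^{-1}.
\]
Let $e_a$ be the standard basis of $\R^k$. Define global vector fields on $\M$ by $Y^a=\partial/\partial y_a$ and, at the point $(u,x,y)$, by $X^l_a=i^l(ue_a)$ and $X^r_a=i^r(ue_a)$. Then $\{X^l_a,Y^a\}$ and $\{X^r_a,Y^a\}$ are frames of $\C^l$ and $\C^r$, both dual to $\{dx^a,dy_a\}$. So both subbundles are symplectic, and both are complementary to the invariant subbundle $\mathcal K=\ker dx\cap\ker dy$, which is the kernel of $\omega_N|_\M$.

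The map $v\mapsto(u\,dx(v),T\varpi(v))$ sends $\C^l$ to $\TT^E_lE^*$ and is invariant. It is injective on fibres, and both bundles have rank $2k$. This proves (1), and shows that $\lambda_N$ descends to the Liouville section.

(2) Let $\pr^l$ and $\pr^r$ be the projections of $T\M$ on $\C^l$ and $\C^r$ along $\mathcal K$. For $Z,Z'\in\Gamma(\C^l)$ set
\[
\bar B(Z,Z')=\pr^l[Z,\pr^rZ'],\qquad\bar\rho^l(Z)=Z,\qquad\bar\rho^r(Z)=\pr^rZ .
\]
Since $\pr^l\pr^r=\pr^l$, this is an algebroid on $\C^l\to\M$. It is invariant, so it descends to $\C^l/G$. Both $\lambda_N|_\M$ and $\omega_N|_\M$ annihilate $\mathcal K$, and therefore
\[
d^{lr}\lambda(Z,Z')=d\lambda_N(Z,\pr^rZ')=-\omega_N(Z,Z').
\]
Thus $\Omega$ is the restriction of $\omega_N$, and is exact symplectic.

The fields $X^l_a,X^r_a,Y^a$ have constant $dx$- and $dy$-components, so their Lie brackets lie in $\mathcal K$. Hence $\bar B$ vanishes on the frame $\{X^l_a,Y^a\}$. In this frame $\Omega$ has constant coefficients. So the tensor $d^A\Omega$ vanishes on $\C^l$, and then also on the quotient.

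(3) The equation $i_Z\Omega=d^rH$ says that $\omega_N(Z,\pr^rZ')=d(H\circ\varpi)(\pr^rZ')$ for all $Z'\in\C^l$. This is (\ref{constrained}), and Proposition \ref{dyn} applies.
\end{proof}

\begin{remark}{\rm
For $\sigma\in\Gamma(E)$ and $\kappa\in\Gamma(E^*)$, consider the invariant sections $\sigma^h=\tilde\sigma^aX^l_a$ and $\kappa^v=\kappa(ue_a)Y^a$. Comparing $dx$- and $dy$-components gives
\begin{gather*}
\bar B(\sigma^h,\sigma'^h)=B(\sigma,\sigma')^h,\qquad \bar B(\kappa^v,\kappa'^v)=0,\\
\bar B(\sigma^h,\kappa^v)=(\nabla^l_\sigma\kappa)^v,\qquad\bar B(\kappa^v,\sigma^h)=-(\nabla^r_\sigma\kappa)^v .
\end{gather*}
The two anchors of $\sigma^h$ are the horizontal lifts of $\sigma$ to $E^*$. This is the structure of \cite[Theorem 4.2]{BLMM} with the auxiliary tensor $R$ equal to zero. With $L=GL(k)$ our proofs apply to any pair of connections satisfying (\ref{split}). The symplectic section of \cite{BLMM} does not depend on $R$, so every section constructed there is a reduction of a canonical symplectic form.}
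\end{remark}

\section{Optimality of the dimension}\label{s4}

Theorem \ref{real} realizes $E$ in a transitive Lie algebroid of rank $\dim Q+d(k)$, or $\dim Q+d_0(k)$ in the skew-symmetric case. These ranks cannot be improved.

\begin{theo}\label{sharp}
Let $k\ge1$.
\begin{enumerate}
\item There is an algebroid $E\to Q$ of rank $k$ such that every transitive Lie algebroid $A$ which realizes it has $\rk A\ge\dim Q+d(k)$. If $k\ge3$, this holds for every Lie algebroid $A$ which realizes it.
\item There is a skew-symmetric algebroid $E\to Q$ of rank $k$ such that every transitive Lie algebroid $A$ which realizes it has $\rk A\ge\dim Q+d_0(k)$. If $k\ge2$, this holds for every Lie algebroid $A$ which realizes it.
\end{enumerate}
In particular, the groups of their cotangent realizations have dimension at least $d(k)$ and $d_0(k)$, respectively.
\end{theo}

We treat both parts together, calling them the \emph{general} and the \emph{skew} case. The \emph{small cases} are $k\le2$ in (1) and $k=1$ in (2). The idea is to take for $E$ a universal bundle, so that a large finite subgroup of $O(k)$ is forced to act on the isotropy algebra of $A$.

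\subsection{The test algebroids}
Let $m\ge k+2$ be an integer, to be fixed in Section \ref{finite} in terms of $k$. Let $S$ be the tautological bundle over the Grassmannian of $k$-planes in $\R^m$.

In the small cases, let $C$ be this Grassmannian and let $\alpha:S\to\R^m$ be zero. Otherwise, let $C$ be the unit sphere bundle of $\operatorname{Hom}(S,\R^m)$. We then write $S$ also for the pull-back to $C$, and $\alpha:S\to\R^m$ for the tautological map, which is nonzero on every fibre. In all cases $C$ is compact and connected, $\pi_1(C)=\Z_2$, and:
\begin{itemize}
\item[$(*)$] for a CW complex of dimension less than $m-k-1$, the map $f\mapsto f^*S$ is a bijection from homotopy classes of maps into $C$ to isomorphism classes of real vector bundles of rank $k$.
\end{itemize}

In the general case, let $Q_0$ be the total space of $S^*\otimes S^*\otimes S\to C$, with tautological tensor $t$. In the skew case put $Q_0=C$ and $t=0$. Let $w$ be the coordinate on $\R^m$, and identify $C$ with $\{t=0,\ w=0\}\subset Q_0\times\R^m$. Let $E$ be the pull-back of $S$ to $Q_0\times\R^m$, with any linear connection $\nabla$. We define
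\[
\rho^l=\rho^r=\rho,\qquad B(\sigma,\sigma')=\nabla_{\rho\sigma}\sigma'-\nabla_{\rho\sigma'}\sigma+t(\sigma,\sigma'),
\]
where $\rho=0$ in the small cases.

In the other cases, choose finite families of $w$-independent sections spanning $E^*$ and the tangent bundle. List all pairs from the two families as $(\beta_j,Y_j)$, $1\le j\le J$, and put
\[
\rho(e)=\alpha(e)\cdot\frac{\partial}{\partial w}+\varepsilon\sum_{j=1}^J|w|^{2j}\beta_j(e)Y_j .
\]

\begin{lemma}\label{gen}
Outside the small cases, for small $\varepsilon\ne0$, the vector fields $\rho(\sigma)$ and their iterated brackets span the tangent space at every point of $C$.
\end{lemma}

\begin{proof}
Fix $c\in C$. As $k\ge2$, there are $w$-independent sections $\sigma,\sigma'$ such that $v=\alpha(\sigma)$ and $v'=\alpha(\sigma')$ satisfy, at $c$,
\[
v\ne0,\qquad\langle v,v'\rangle=0,\qquad\sigma'\ne0 .
\]
Write $\rho(\sigma)=V+\varepsilon V_1$ and $\rho(\sigma')=V'+\varepsilon V_1'$. Since $[V,V']=0$,
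\[
\ad_{\rho(\sigma)}^{2j}\rho(\sigma')=\varepsilon\big(\ad_V^{2j}V_1'-\ad_V^{2j-1}\ad_{V'}V_1\big)+O(\varepsilon^2).
\]
If $Y$ is independent of $w$, then $[V,Y]$ and $[V',Y]$ commute with $V$ and $V'$. So each term in the parenthesis contains $2j$ or $2j-1$ derivatives of some $|w|^{2i}$. At $w=0$ only those with $2j$ derivatives and $i=j$ survive. Now
\[
V^{2j}|w|^{2j}=(2j)!\,|v|^{2j},\qquad V^{2j-1}V'|w|^{2j}=(2j)!\,|v|^{2j-2}\langle v,v'\rangle .
\]
Hence the parenthesis equals $(2j)!\,|v|^{2j}\beta_j(\sigma')Y_j$ at $c$, and these vectors span. After division by $\varepsilon$, the brackets therefore span at points near $c$ for all small $\varepsilon$. The lemma follows because $C$ is compact.
\end{proof}

Fix such an $\varepsilon$, and let $Q$ be a connected neighbourhood of $C$ on which the brackets span. If $A$ realizes $E\to Q$, then $\rho_A(\Gamma(A))$ contains the fields $\rho(\sigma)$ and is closed under brackets, so $A$ is transitive. In the small cases let $Q=Q_0\times\R^m$; transitivity is then a hypothesis.

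\subsection{The isotropy bundle}
Let $(i^l,i^r,P)$ be a realization in a transitive $A$. The kernel of $\rho_A$ is a locally trivial bundle of Lie algebras, with fibre $\g$ of dimension $\rk A-\dim Q$. A splitting of $\rho_A$ induces a connection on it which preserves the bracket and whose curvature consists of inner derivations \cite[Chapters 5 and 6]{Mac}. Denote by $\g_C$ the restriction of this bundle to $C$.

\begin{lemma}\label{iso}
\begin{enumerate}
\item The bundle $\g_C$ is associated with a principal $K$-bundle $\xi\to C$ and a representation of $K$ on $\g$. Here $K$ is a compact Lie group with at most two components, and the $K$-module $\g$ contains the adjoint module $\kk$.
\item Let $f$ be a continuous map into $C$. Every subbundle of $f^*S$ killed by $\alpha$ embeds in $f^*\g_C$.
\item In the general case, if a complex line subbundle $\ell\subset f^*S\otimes\CC$ is killed by $\alpha$, then $\ell^{\otimes2}$ embeds in $(f^*\g_C\otimes\CC)^{\oplus3}$.
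\end{enumerate}
\end{lemma}

\begin{proof}
(1) The structure group reduces to the holonomy group over $C$, a Lie subgroup of $\operatorname{Aut}\g$. It has at most two components because $\pi_1(C)=\Z_2$. By the Ambrose--Singer theorem its Lie algebra lies in $\ad\g$ \cite[Chapter II]{KN}. Reduce further to a maximal compact subgroup $K$. Then $\kk$ is a submodule of the quotient $\ad\g$ of $\g$. By complete reducibility it embeds in $\g$.

(2) On $\{w=0\}$ the kernel of $\rho$ is $\ker\alpha$. The maps $i^l$ and $i^r$ send it injectively into $\ker\rho_A$.

(3) Fix $c\in C$. Trivialize the isotropy bundle in the $t$-directions by parallel transport along rays. For $a,b\in\ker\alpha_c$, equation (\ref{induced}) at the point $(c,t,0)$ is the algebraic identity
\begin{equation}\label{alg}
t(a,b)=P_t[i^l_ta,i^r_tb].
\end{equation}
Complexify, extending the metric of $S$ bilinearly. For $0\ne z\in\ker\alpha_c\otimes\CC$, define at $t=0$
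\[
\beta(z)=\big([i^lz,i^rz],\ \langle z,P[\,\cdot\,,i^rz]\rangle,\ \langle z,P[i^lz,\,\cdot\,]\rangle\big)\in(\g\oplus\g^*\oplus\g^*)\otimes\CC .
\]
If $\beta(z)=0$, the product rule and (\ref{alg}) show that $t\mapsto\langle z,t(z,z)\rangle$ has zero derivative at $t=0$. But this is a nonzero linear function. So $\beta(z)\ne0$. Since $\beta$ is quadratic in $z$ and $\g_C^*\cong\g_C$, it gives the required embedding.
\end{proof}

This settles $k=1$. Part (2) gives $\dim\g\ge1$. In the general case $\beta\ne0$, so $\g$ is not abelian and $\dim\g\ge2$.

From now on $k\ge2$, and we may assume that $\dim\g\le k^2+k$. We use only the $K$-module structure of $\g$ and the inclusion $\kk\subset\g$. We fix a $K$-invariant inner product on $\g$.

\subsection{Passage to finite groups}\label{finite}
By Lemma \ref{A2}, $K$ belongs to a finite list which depends only on $k$. Up to conjugacy there are finitely many homomorphisms from $\Z_2^{k-1}$ to the groups of this list. Choose a power $\nu$ of $2$ such that, in the component group of the centralizer of any of them, every element of $2$-power order has order dividing $\nu$.

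Let $R_\vartheta$ be the rotation of angle $\vartheta$. Let $\mathbb D\subset O(2)$ be the dihedral $2$-group generated by $\operatorname{diag}(-1,1)$ and $R_{\pi/(8\nu)}$. Define a subgroup of $O(k)$ by
\[
\Gamma=\mathbb D\times\{\pm1\}^{k-2}\quad(k\le3),\qquad\Gamma=\mathbb D\times\mathbb D\times\{\pm1\}^{k-4}\quad(k\ge4).
\]
It contains the diagonal group $\Delta$, generated by the coordinate reflections $\epsilon_1,\dots,\epsilon_k$.

\begin{lemma}\label{hom}
If $m$ is large enough in terms of $k$, there is a homomorphism $\phi:\Gamma\to K$ with the following properties.
\begin{enumerate}
\item[(a)] For each permutation $\tau$ there is $n_\tau\in K$ with $n_\tau\phi(\epsilon_a)n_\tau^{-1}=\phi(\epsilon_{\tau(a)})$ for all $a$.
\item[(b)] Some nonzero vector of $\g$ is negated by $\phi(\epsilon_1)$ and fixed by $\phi(\epsilon_a)$ for all $a>1$.
\item[(c)] In the general case, $\g$ contains a $\Gamma$-invariant plane $U_{12}$ with the following action: in the first factor $\mathbb D$, the rotation $R_\vartheta$ acts as $R_{2\vartheta}$ and reflections act as reflections; the other factors act trivially. If $k\ge4$, there is a similar plane $U_{34}$ for the second factor.
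\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of the Appendix. Choose $r$ so that parts (1) and (3) of Lemma \ref{A1} hold for all subgroups of $\Gamma$, all $K$ in the list, and $n=3(k^2+k)$. Next choose $r'\ge r$ so that part (2) holds for $\Gamma$ and all these $K$. Finally take $m>k+r'+1$. All these choices depend only on $k$.

Let $f:B_{r'}\Gamma\to C$ classify the flat bundle $\underline{\R^k}$ of the inclusion $\Gamma\subset O(k)$. Then $f^*\xi\cong\xi_\phi$ over $B_r\Gamma$ for some $\phi$. By $(*)$, for any subgroup $\Gamma'\subset\Gamma$, every map $B_r\Gamma'\to C$ which classifies $\underline{\R^k}$ pulls $\xi$ back to $\xi_{\phi|\Gamma'}$.

(a) Composing the inclusion $\Delta\subset O(k)$ with a permutation of the $\epsilon_a$ gives an equivalent representation. So $\phi|_\Delta$ and its composite with this permutation induce isomorphic bundles over $B_r\Delta$. By Lemma \ref{A1}(1) they are conjugate.

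For (b) and (c) we use one observation. Let $W\subset\R^k$ be a $\Gamma'$-invariant subspace, and suppose that $W\ne\R^k$ unless we are in a small case. Then the classifying map $B_r\Gamma'\to C$ can be chosen so that $\alpha$ kills $\underline W$. In the small cases this is automatic. Otherwise, start from a classifying map into the Grassmannian. Lift it to $C$ by taking for $\alpha$ the orthogonal projection on $\underline W^\perp$, followed by the inclusion in $\R^m$ and normalized.

(b) Take $\Gamma'=\Delta$ and $W=\R e_1$, and apply Lemmas \ref{iso}(2) and \ref{A1}(3).

(c) Let $\Gamma'$ be the subgroup of index two whose elements have a rotation $R_\vartheta$ as first component, and let $W=\R e_1\oplus\R e_2$. Then $W\otimes\CC$ contains a line on which $\Gamma'$ acts by the character $\chi=e^{i\vartheta}$. By Lemmas \ref{iso}(3) and \ref{A1}(3), $\chi^2$ occurs in $\g\otimes\CC$. The representation of $\Gamma$ induced by $\chi^2$ is irreducible, and it is the complexification of the plane described in (c). By Frobenius reciprocity it occurs in $\g$. The second factor is treated in the same way.
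\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
For $I\subset\{1,\dots,k\}$, let $\g_I$ be the subspace of $\g$ on which $\phi(\epsilon_a)$ acts as $-1$ for $a\in I$ and as $1$ for $a\notin I$. We write $\g_0$ for $\g_\emptyset$, $\g_{ab}$ for $\g_{\{a,b\}}$, and $\kk_I=\kk\cap\g_I$. The action of $\kk$ satisfies $\kk_I\cdot\g_{I'}\subset\g_{I\triangle I'}$.

By (a), $n_\tau\g_I=\g_{\tau(I)}$, so $\dim\g_I=m_{|I|}$ depends only on $|I|$. By (b), $m_1\ge1$. Thus
\begin{equation}\label{count}
\dim\g\ge m_0+k+\tbinom k2m_2 .
\end{equation}
Below, $R_\vartheta$ denotes a rotation in the first factor of $\Gamma$.

\medskip\noindent\emph{Step 1. We have $\phi(R_{\pi/4})=\exp X$ for some nonzero $X\in\kk_{12}$.}

Let $K'$ be the identity component of the centralizer in $K$ of
\[
\phi(\epsilon_1\epsilon_2),\ \phi(\epsilon_3),\ \dots,\ \phi(\epsilon_k).
\]
Its Lie algebra is $\kk_0\oplus\kk_{12}$. The first factor $\mathbb D$ commutes with these elements. So, by the choice of $\nu$, the element $z=\phi(R_{\pi/8})=\phi(R_{\pi/(8\nu)})^\nu$ lies in $K'$.

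Conjugation by $\phi(\epsilon_1)$ is an involution $\theta$ of $K'$. Its $(-1)$-eigenspace is $\kk_{12}$, and $\theta(z)=z^{-1}$. By the Cartan decomposition of a compact connected group, $z=\exp(X/2)\,z_0$ with $X\in\kk_{12}$ and $\theta(z_0)=z_0$. Hence
\[
\phi(R_{\pi/4})=z\,\theta(z)^{-1}=\exp X .
\]
Finally, $\exp4X=\phi(\epsilon_1\epsilon_2)$ acts as $-1$ on $\g_{\{1\}}\ne0$, so $X\ne0$.

In particular $m_2\ge1$, and (\ref{count}) gives $\dim\g\ge d_0(k)$. This proves the skew case. We continue with the general one.

\medskip\noindent\emph{Step 2. We have $m_2\ge2$ and $m_0\ge1$.}

The plane $U_{12}$ has an orthonormal basis $h\in\g_0$, $y\in\g_{12}$. The element $\exp X$ rotates this plane through a right angle and fixes the vector $X\in\g_{12}$. So $X\perp U_{12}$, and $X,y$ are independent.

If $m_2\ge3$, then (\ref{count}) gives $\dim\g\ge1+k+3\binom k2>k^2+k-1$. We may therefore assume that $m_2=2$, that is, $\g_{12}=\R X\oplus\R y$. Then (\ref{count}) reads $\dim\g\ge k^2+m_0$, and it remains to prove that
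\begin{equation}\label{goal}
m_0\ge k-1 .
\end{equation}
For $k=2$ this is already known.

\medskip\noindent\emph{Step 3. Lines in $\g_0$.}

The operator $X$ is skew-adjoint, maps each of $\g_0$ and $\g_{12}$ into the other, and kills the vector $X$. Put $h'=X\cdot y\in\g_0$. If $v\in\g_0$ is orthogonal to $h'$, then $X\cdot v$ is orthogonal to both $X$ and $y$, so it vanishes. Thus, on $\g_0\oplus\g_{12}$, the operator $X$ kills the orthogonal complement of $\R h'+\R y$ and preserves $\R h'+\R y$. This subspace then contains $(\exp X)y=\pm h$, so it equals $U_{12}$.

It follows that $s=\exp2X=\phi(R_{\pi/2})$ acts on $\g_0$ as the orthogonal reflection which negates $h$.

Let $H_{ab}\subset\g_0$ be the span of $\kk_{ab}\cdot\g_{ab}$. The space $\kk_{12}$ is either $\R X$ or $\g_{12}$, and $\kk$ acts on itself by the skew-symmetric Lie bracket. In both cases $H_{12}=\R h$. Since $n_\tau H_{ab}=H_{\tau(a)\tau(b)}$, all the $H_{ab}$ are lines. For $k\ge3$ we also have $sH_{23}=H_{13}$, because conjugation by $s$ interchanges $\phi(\epsilon_1)$ and $\phi(\epsilon_2)$ and fixes the other $\phi(\epsilon_a)$.

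\medskip\noindent\emph{Step 4. The case $k\ge4$.}

Steps 1--3, applied to the second factor $\mathbb D$, give $H_{34}\subset U_{34}$. The planes $U_{12}$ and $U_{34}$ are inequivalent irreducible $\Gamma$-modules, so $H_{12}\perp H_{34}$. By (a), lines with disjoint index pairs are orthogonal. Likewise, all lines whose pairs share exactly one index meet at one and the same angle, with cosine $c\in[0,1]$.

If $h_{23}$ is a unit vector of $H_{23}$, the relation $sH_{23}=H_{13}$ gives
\[
c=|\langle h_{23},sh_{23}\rangle|=|1-2c^2| .
\]
So $c=1$ or $c=\frac12$. The first value would give $H_{12}=H_{23}=H_{34}$, which is impossible. Hence suitably signed unit vectors of $H_{12},H_{23},\dots,H_{k-1,k}$ have as Gram matrix one half of the Cartan matrix of type $A_{k-1}$. They are linearly independent, and (\ref{goal}) follows.

\medskip\noindent\emph{Step 5. The case $k=3$.}

Suppose that $m_0=1$. The fixed space of $\phi(\epsilon_1\epsilon_2\epsilon_3)$ is
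\[
\g'=\g_0\oplus\g_{12}\oplus\g_{13}\oplus\g_{23},
\]
of dimension $7$. It is a module over the compact Lie algebra $\kk'=\kk\cap\g'$. We have $\g_0\oplus\g_{12}=\R X\oplus U_{12}$, and $\exp4X=-1$ on $\g_{13}\oplus\g_{23}$. So the kernel of $X$ on $\g'$ is $\R X$, and $\kk'$ has rank one. As $\kk_{12}$, $\kk_{13}$ and $\kk_{23}$ are nonzero, $\kk'\cong\mathfrak{su}(2)$ and it is the sum of these three lines.

The orthogonal complement of $\kk'$ in $\g'$ is a real $4$-dimensional $\mathfrak{su}(2)$-module on which $X$ is invertible. It is therefore the standard module $\CC^2$, where $X$ acts as a multiple of a complex structure. But this complement meets both $\g_0$ and $\g_{13}$, so $\exp4X$ has both eigenvalues $1$ and $-1$ on it. This is a contradiction. Hence (\ref{goal}) holds for $k=3$, and Theorem \ref{sharp} is proved.\qed

\section{Examples revisited}\label{s5}

\subsection{The symmetric case: gradient extensions}
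Let $Q$ be a Riemannian $n$-manifold with Levi-Civita connection $\nabla$. Gradient extensions of dynamical systems are Hamiltonian for the algebroid on $TQ$ given by
\[
B(X,Y)=\nabla_XY+\nabla_YX,\qquad\rho^l=-\rho^r=\id
\]
\cite[Section 2.1]{BLMM}. The connections $\nabla^l=\nabla$ and $\nabla^r=-\nabla$ are both metric, so we may take $L=O(n)$. Then $N$ is the configuration space of $Q$ rolling on $\R^n$. The kinematic constraint $\D^l$ says that $u$ is parallel and $\dot q=u\dot x$, which is rolling without twisting or slipping. The virtual displacements $\D^r$ keep $u$ parallel and satisfy $\delta q=-u\,\delta x$. The symmetric bracket is produced by this change of sign.

\subsection{The skew-symmetric case: modifications of the Lie bracket}\label{torsion}
Let $E=TQ$ with identity anchor and a skew-symmetric bracket different from the Lie bracket. The example following Theorem 4.1 in the arXiv version of \cite{GLMM} asserts that such an algebroid is not a nonholonomic restriction of a Lie algebroid. The argument identifies the anchor of $[i\sigma,i\sigma']$ with that of its projection. This requires $\ker P\subset\ker\rho_A$, which is not part of the definition. By Theorem \ref{real}, all these algebroids are nonholonomic restrictions.

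Here is a direct check for $Q=\R^2$, where $B(\partial_1,\partial_2)=Y$ is an arbitrary vector field. Take $N=Q\times\R$, with fibre coordinate $z$ and $G=\R$. Put
\[
i(\partial_1)=\partial_1,\qquad i(\partial_2)=\partial_2+q^1\partial_z,\qquad Pi=\id,\qquad P(\partial_z)=Y .
\]
Then $P[i\partial_1,i\partial_2]=P(\partial_z)=Y$, as required.

\section{Conclusions and future work}

The Hamiltonian systems on algebroids are exactly the reductions of the constrained equations (\ref{constrained}) described in Section \ref{s2}. Skew-symmetric algebroids correspond to ordinary constraints. The exact symplectic sections of \cite{BLMM} are reductions of canonical symplectic forms, and the least dimension of a symmetry group which suffices for all algebroids of rank $k$ is $d(k)$, or $d_0(k)$ in the skew-symmetric case.

Our extremal examples are nontrivial bundles over manifolds of large dimension. We have not determined the optimum for trivial bundles, or for a base of prescribed dimension. Some quadratic growth persists locally. For the zero anchor and the tautological bracket over $Q=\R^{k^3}$, differentiating (\ref{alg}) at $t=0$ shows that $3k\dim G\ge k^3$. Finding the exact local constant is a natural next problem.

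\appendix
\section{Bundles over skeleta of classifying spaces}

Let $\Gamma$ be a finite $2$-group and $K$ a compact Lie group. Let $B\Gamma$ be the realization of the nerve of $\Gamma$ and $B_r\Gamma$ its $r$-skeleton. A homomorphism $\phi:\Gamma\to K$ induces a principal $K$-bundle $\xi_\phi$ on $B\Gamma$, and a representation $U$ induces a vector bundle $\underline U$. The homomorphisms $\Gamma\to K$ fall into finitely many conjugacy classes, since nearby ones are conjugate.

The theorem of Dwyer and Zabrodsky \cite[Theorem 1.1]{DZ} implies that
\begin{quote}
\emph{$\phi\mapsto\xi_\phi$ is a bijection from conjugacy classes of homomorphisms $\Gamma\to K$ onto the set $[B\Gamma,BK]$ of isomorphism classes of principal $K$-bundles.}
\end{quote}
We need a version for finite skeleta.

\begin{lemma}\label{A1}
\begin{enumerate}
\item For large $r$, the restriction of $\xi_\phi$ to $B_r\Gamma$ determines the conjugacy class of $\phi$.
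\item For each $r$ there is $r'\ge r$ such that every principal $K$-bundle on $B_{r'}\Gamma$ is isomorphic, over $B_r\Gamma$, to some $\xi_\phi$.
\item Given $n$, the following holds for large $r$. If $U$ and $W$ are complex representations of $\Gamma$, $\dim W\le n$, and $\underline U$ embeds in $\underline W$ over $B_r\Gamma$, then $U$ is isomorphic to a subrepresentation of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_j$ be the $j$-th Postnikov section of $BK$. The group $\pi_1BK$ is finite, and the higher homotopy groups are finitely generated. Hence the cohomology groups $H^i(\Gamma;\pi_jBK)$, with any twisting, are finite for $i\ge1$ and $j\ge2$. By induction on $j$, the space $\operatorname{Map}(B\Gamma,Y_j)$ has finitely many components, each with finite fundamental group. The $\lim^1$ terms in Milnor's exact sequence therefore vanish, and
\[
[B\Gamma,BK]=\varprojlim\Sigma_j,\qquad \Sigma_j=[B\Gamma,Y_j]=[B_{j+1}\Gamma,Y_j],
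\]
where the sets $\Sigma_j$ are finite.

Distinct elements of the limit differ in some $\Sigma_j$, hence on $B_{j+1}\Gamma$. There are only finitely many elements, so (1) follows.

In a tower of finite sets, the image of $\Sigma_j$ in $\Sigma_r$ equals the image of the limit for all large $j$. Since $[B_r\Gamma,BK]=[B_r\Gamma,Y_r]$, this gives (2) with $r'=j+1$.

For (3), choose $r_0$ so that (1) holds for the unitary groups of size at most $n$. By (2), for large $r$ a complement of $\underline U$ in $\underline W$ is isomorphic over $B_{r_0}\Gamma$ to some $\underline{U'}$. Then $U\oplus U'\cong W$ by (1).
\end{proof}

We also used the following standard fact.

\begin{lemma}\label{A2}
Up to isomorphism, there are finitely many compact Lie groups of bounded dimension with at most two components.
\end{lemma}

\begin{proof}
The identity component is $K^0=(T\times K_1)/\Phi$. Here $T$ is a torus, $K_1$ is compact and simply connected, and $\Phi$ is the graph of a homomorphism from a subgroup of the finite centre of $K_1$ to $T$. This leaves finitely many possibilities.

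The group $\operatorname{Out}(K^0)$ has finite index in $GL(\dim T,\Z)\times\operatorname{Out}(K_1)$. By the Jordan--Zassenhaus theorem it has finitely many conjugacy classes of elements of order at most two. For each of them, the extensions of $\Z_2$ by $K^0$, if any exist, are parametrized by the finite group $H^2(\Z_2;Z(K^0))$.
\end{proof}

\end{document}
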